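# The Price of Shill-Proofness in Auctions with Common Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** When bidders' values depend on one another's signals, a seller can raise the price with fake bids that never risk winning. We construct an ascending auction with lotteries that is ex-post incentive compatible, ex-post individually rational and weakly shill-proof, for every joint distribution of signals and all monotone value functions. With $n$ bidders and symmetric submodular values, it earns at least a $1/(1+H_{n-1})$ fraction of the revenue of the best honestly run English auction, where $H_m=\sum_{k\le m}1/k$. No auction with these properties can guarantee more. If a rival's signal counts at most $\kappa$ times as much as one's own, the tight loss factor is $\Theta(1+\kappa\log n)$. With additive common values and independent signals, the optimal auction with these properties is a sealed-bid raffle.

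## 1 Introduction

### 1.1 Shill Bidding with Common Values

**The Problem.** A fake bid can help a seller in two ways. It can act as a reserve price, and it can persuade real bidders that the item is worth more. The first use is partly self-limiting, because the shill may win. The second need not be. In an English auction, a shill who indicates a positive signal below the reserve never wins, yet raises the price that the winner is willing to pay.

Komo, Kominers and Roughgarden (2024), henceforth KKR, ask which formats remove the incentive to shill. The Dutch auction does, but it is not strategy-proof. The English auction does both when values are private, independent and regular. Beyond that case, KKR leave open whether and when strategy-proofness is compatible with shill-proofness (end of their Section 5).

The difficulty is basic. Ex-post incentive compatibility ties a winner's price to her value, and so to her rivals' reports. Some of those reports may come from the seller.

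**Selling Chances to Win.** Suppose each real bidder has signal 1, and the item is worth the sum of the signals. With $k$ entrants, the English auction charges $k$, so a losing shill adds 1 to revenue. Suppose instead that each entrant gets a $1/k$ chance of buying at price $k$. A shill still raises the price, but dilutes the real bidders' chances in the same proportion. Each real bidder pays 1 in expectation whatever the shills do, and honest revenue is unchanged.

We extend this idea to arbitrary signals and determine its cost.

### 1.2 Overview of Results

Throughout, *strategy-proof* means ex-post incentive compatible and ex-post individually rational.

**A Shill-Proof Auction for Every Environment.** In the *ticket auction*, bidders accumulate lottery tickets as a clock rises. A ticket's expected payment is fixed when it is issued. Later information changes its price and its winning probability in inverse proportion. This auction is always strategy-proof and weakly shill-proof (Theorem 3.3). So, once public lotteries are allowed, KKR's question has a simple answer: no condition on the distribution of signals is needed.

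**The Price of Shill-Proofness.** Our main result, Theorem 4.2, compares the ticket auction with an honestly run English auction with optimal reserves. For symmetric submodular values, the worst-case ratio is exactly $1+H_{n-1}$ for every $n$. The guarantee holds under arbitrary correlation. The matching impossibility uses i.i.d. signals and covers all extensive forms and all lotteries. The theorem also determines, up to a constant factor, how the loss grows with the degree of interdependence.

**Specific Environments.** For additive common values with independent signals, we find the exact optimum (Theorem 5.1). It is static, strategy-proof and even *strongly* shill-proof. With linear values, affiliated signals and monotone hazard rates, the ticket auction captures a constant fraction of the entire surplus (Theorem 5.2). Finally, neither lotteries nor submodularity can be dispensed with (Proposition 5.3).

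| Environment | Ticket auction earns at least | Limit for all strategy-proof, weakly shill-proof auctions |
|---|---|---|
| Symmetric private values | $\mathrm{ENG}$ | |
| Symmetric submodular values | $\mathrm{ENG}/(1+H_{n-1})$ | The same, in the worst case |
| The same, with degree $\kappa$ | $\mathrm{ENG}/(3+2\kappa\lceil\log_2 n\rceil)$ | $\mathrm{ENG}/(1+\kappa H_{n-1})$, in the worst case |
| Additive common value, independent signals | Sum of monopoly revenues | The same, in every instance |

*Table 1: Summary of results. $\mathrm{ENG}$ is the revenue of the best honest English auction.*

### 1.3 Related Work

The model and both notions of shill-proofness are KKR's. Their trilemma, which rules out static, strategy-proof and weakly shill-proof auctions, concerns deterministic auctions that sell only to the highest type. Our lotteries leave that class.

Chakraborty and Kosmopoulou (2004), Lamy (2009) and Levin and Peck (2023) study shilling in standard formats with common or affiliated values. Zeng (2025) studies deterrence by design with independent private values. We know of no earlier revenue guarantee, or matching impossibility, for strategy-proof and shill-proof auctions with interdependent values.

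For an honest seller, Roughgarden and Talgam-Cohen (2016) characterize optimal ex-post auctions in the model of Milgrom and Weber (1982). Chawla, Fu and Karlin (2014) and Eden et al. (2019) obtain approximations under submodularity. Gkatzelis et al. (2021) design clock auctions for interdependent values. Bergemann, Brooks and Morris (2020) use random allocation in a common-value model to counter the winner's curse. These mechanisms are not designed to deter shills.

Several ideas below are borrowed:

- Akbarpour and Li (2020) prove that an ascending auction is credible by showing that any deviation amounts to another auction that the seller could have chosen. That argument breaks under interdependence, since a lie makes bidders overpay. Fixed expected payments and condition (1) below are what restore it.
- Tickets are a form of clinching (Ausubel, 2004). One of our fee schedules uses serial cost sharing (Moulin and Shenker, 1992).
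- Condition (1) is a core condition. Day and Milgrom (2008) relate the core to shilling by *buyers*.
- Final offers are those of Ronen's (2001) lookahead auction. Logarithmic losses from uniform prices are familiar from Goldberg et al. (2006).

### 1.4 Outline of the Paper

Section 2 gives the model and Section 3 the ticket auction. Section 4 determines the price of shill-proofness. Section 5 treats specific environments, and Section 6 discusses scope. Complete proofs are in the Appendix.

## 2 Model

### 2.1 Real Bidders and Shills

A seller with zero cost has one item. There are $n\ge2$ potential bidders, $N=\{1,\dots,n\}$. Signals lie in a finite set $\Theta\subset[0,\infty)$ containing $0$ and at least one positive number. Bidder $i$'s value $v_i(s)=v_i(s_i;s_{-i})\ge0$ is nondecreasing in every signal, and positive when $s_i>0$. Utilities are quasilinear.

For $B\subseteq N$, let $s_B$ agree with $s$ on $B$ and equal zero elsewhere. Omitted arguments of a value function are zero.

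Nature draws a set $R$ of real bidders and a signal profile $s$. Bidders outside $R$ are shills and have signal $0$. Shills know $R$, observe all past actions, and jointly maximize the payments of real bidders. Let $T=\{i:s_i>0\}$.

**Assumption 2.1.** Conditional on $T$, the set $R$ is independent of $s$.

This says that knowing who the shills are reveals nothing further about the positive signals. It holds in KKR's baseline model, and whenever real bidders have positive signals. We write $F_T$ for the distribution of $s$ given $T$, chosen arbitrarily if $T$ has probability zero. The distributions $F_T$ are unrestricted.

### 2.2 Auction Environment

An *auction* is a finite extensive-form game together with a strategy $\sigma_i(z)$ for each bidder $i$ and signal $z$. Each terminal history specifies a lottery over winners and payments, drawn publicly. Let $x_i(s)$ and $t_i(s)$ be $i$'s winning probability and expected payment under $\sigma(s)$. *Revenue* is $\mathbb E\sum_{i\in R}t_i(s)$.

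**Definition 2.2.** An auction is **strategy-proof** if, for all $s$ and $i$, the strategy $\sigma_i(s_i)$ is a best response to $\sigma_{-i}(s_{-i})$ for a bidder with value $v_i(s)$, and $t_i(s)\le x_i(s)v_i(s)$.

We use one classical fact (Myerson, 1981; Riley and Zeckhauser, 1983).

**Fact 2.3.** A single buyer with random value $V$, facing an incentive compatible and individually rational menu of lotteries, pays at most $\max_p p\Pr[V\ge p]$ in expectation.

### 2.3 Shill-Proofness

**Definition 2.4.** An auction is **weakly shill-proof** if, for each $R$ of positive probability, the strategies $(\sigma_j(0))_{j\notin R}$ maximize the real bidders' expected payments given $R$, among all joint strategies of the shills. It is **strongly shill-proof** if they also do so given $(R,s)$.

In any format, shills can imitate a fixed signal profile. Hence weak shill-proofness implies, for every $b$ that vanishes on $R$,
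$$\mathbb E\Big[\sum_{i\in R}t_i(s+b)\,\Big|\,R\Big]\le \mathbb E\Big[\sum_{i\in R}t_i(s)\,\Big|\,R\Big].\tag{IM}$$
Our impossibility results use shill-proofness only through (IM).

## 3 Ticket Auctions

### 3.1 Plans

Fix a set $U$ of entrants. Each starts out *active*, with her *level* $\ell_i$ at the smallest positive signal.

**Definition 3.1.** A **plan** for $U$ is a decision tree. At each node, it issues to each active bidder $i$ a **ticket** $(z,f)$, where $z$ is her current level and $f\ge0$ is a *fee*, possibly zero. It then either stops or asks one active bidder whether her signal exceeds her level.

- After "yes," her level rises to the next signal. This answer is unavailable at the highest signal.
- After "no," she becomes inactive, and keeps her level and her tickets.

A plan is **admissible** if, at every leaf, with final levels $\ell$ and ticket collections $\mathcal T_i$,
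$$\sum_{i\in B}\ \sum_{(z,f)\in\mathcal T_i}\frac{f}{v_i(z;\ell_{B\setminus i})}\le1\qquad\text{for every }B\subseteq U.\tag{1}$$

Condition (1) says that each group's fees could be collected from one item even if every other bidder turned out to be fake.

The *yield* of a plan is its expected total fee when $s\sim F_U$ and answers are truthful. There are finitely many trees, and for each tree the admissible fees form a compact polytope. So some admissible plan $\pi_U$ attains the largest yield $W_U$. Put $W=\mathbb E[W_T]$.

### 3.2 The Auction

**Definition 3.2.** The **ticket auction** has four public stages.

1. *Entry.* Bidders announce in turn whether their signals are positive. Let $U$ be the set who say so.
2. *Clock.* The plan $\pi_U$ is run.
3. *Disclosure.* Each active bidder announces a signal $\hat s_i\ge\ell_i$. Set $\hat s_i=\ell_i$ for inactive entrants, and $\hat s_i=0$ outside $U$.
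4. *Lottery.* A ticket $(z,f)$ held by $i$ has price $P=v_i(z;\hat s_{-i})$ and is drawn with probability $f/P$. At most one ticket is drawn. Its holder receives the item and pays $P$.

The prescribed strategies are truthful.

The probabilities sum to at most one, by (1) with $B=U$ and monotonicity of values.

**Theorem 3.3.** *The ticket auction is strategy-proof and weakly shill-proof, and its revenue is $W$. Under truthful play only the winner pays, and she never pays more than her value.*

*Proof Sketch.* A ticket issued at level $z$ is worth holding exactly when the bidder's signal is at least $z$, whatever her rivals know. Its expected payment is its fee, so disclosures do not affect revenue. Any shill strategy therefore amounts to running some plan on the real entrants. By (1) that plan is admissible, and so it yields no more than the plan used when the shills stay out. ∎

## 4 The Price of Shill-Proofness

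### 4.1 The Benchmark

**Assumption 4.1.** There is one value function $v$, with $v_i(s)=v(s_i;s_{-i})$, such that:

1. $v$ is symmetric in the rivals' signals, and $v(0;0)=0$;
2. $v$ is submodular: $v(a\vee b)+v(a\wedge b)\le v(a)+v(b)$;
3. its **degree** $\kappa=\max_{z>0}\,v(0;z,0,\dots,0)/v(z;0,\dots,0)$ is at most $1$.

Examples are private values, the maximum of the signals, and *linear values* $s_i+\kappa\sum_{j\ne i}s_j$ with $\kappa\in[0,1]$.

Rank bidders by signal, breaking ties in favor of lower indices. Call an auction *orderly* if only the top-ranked bidder can win. Let $\mathrm{ENG}$ be the highest revenue of a strategy-proof orderly auction **when nobody shills**.

By Lemma B.2, this is the revenue of an English auction whose survivor receives an optimal final offer based on the other bidders' signals. It is at least the revenue of the English auction with any fixed reserve. Whenever the optimal strategy-proof auction is orderly, $\mathrm{ENG}$ is the optimal revenue.

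### 4.2 Main Result

**Theorem 4.2.**

*(a) Under Assumption 4.1, for every distribution of signals,*
$$\mathrm{ENG}\le\min\big\{1+H_{n-1},\ 3+2\kappa\lceil\log_2n\rceil\big\}\cdot W.$$
*If values are private, or equal to the maximum signal, then $\mathrm{ENG}\le W$.*

*(b) For all $n\ge2$, $\kappa\in[0,1]$ and $\varepsilon>0$, there is an environment with linear values of degree $\kappa$ and i.i.d. signals in which $\mathrm{ENG}\ge n(1+\kappa H_{n-1})-\varepsilon$, while every strategy-proof, weakly shill-proof auction earns at most $n$.*

*Hence the worst-case loss factor under Assumption 4.1 is exactly $1+H_{n-1}$. Among value functions of degree at most $\kappa$, it is $\Theta(1+\kappa\log n)$.*

*Proof Sketch.* The English price is the winner's stand-alone value at her threshold, plus an increment for each losing signal. One plan collects the first term. The $k$-th increment is at most $1/k$ of what can be collected by stopping the clock with $k$ bidders left and raffling the item among them. Summing gives $1+H_{n-1}$.

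When $\kappa$ is small, we run logarithmically many such raffles at once. Condition (1) charges about $\kappa$ for each, and only on account of the highest member of a group. Part (b) applies the next proposition to equal-revenue signals. ∎

Call bidders *independent* if the pairs $(\mathbf 1\{i\in R\},s_i)$ are independent and each bidder is real with probability strictly between 0 and 1. Let $\mu_i=\max_z z\Pr[s_i\ge z]$ be the monopoly revenue from $i$'s signal.

**Proposition 4.3.** *Suppose bidders are independent and $v_i(z;0)=z$ for all $i$ and $z$. Then every strategy-proof, weakly shill-proof auction earns at most $\sum_i\mu_i$.*

The reason is that a lone real bidder can be surrounded by fake rivals. So rivals cannot raise what she pays on average, however much they raise her value.

## 5 Specific Environments

### 5.1 Additive Common Values

Let $v_i(s)=\sum_js_j$, as in Klemperer's (1998) wallet game. Choose $r_i>0$ attaining $\mu_i$. In the **raffle**, bidders report their signals once. A bidder who reports at least $r_i$ wins with probability $r_i/P_i$ and then pays $P_i=r_i+\sum_{j\ne i}s_j$. Other bidders get nothing.

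**Theorem 5.1.** *With independent bidders, the raffle is strategy-proof and strongly shill-proof. It earns $\sum_i\mu_i=W$, the highest revenue of any strategy-proof, weakly shill-proof auction.*

Neither symmetry nor regularity of the distributions is required. In this model, the seller gains nothing from using more rounds or from settling for weak shill-proofness.

### 5.2 Affiliation and Monotone Hazard Rates

The bad instance in Theorem 4.2 has heavy tails. For linear values, a hazard rate condition removes the logarithmic loss. Let $z^+$ be the signal after $z$, and define
$$g(z\mid s_{-i})=(z^+-z)\,\frac{\Pr_{F_T}[s_i>z\mid s_{-i}]}{\Pr_{F_T}[s_i=z\mid s_{-i}]},$$
with $g=0$ at the highest signal.

**Theorem 5.2.** *Let values be linear and $|T|\ge2$. Suppose $F_T$ is symmetric, affiliated, and has full support on positive signals for $T$. Suppose also that $g$ is nonincreasing in $z>0$. Then*
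$$W_T\ge\tfrac2{15}\,\mathbb E_{F_T}\big[\max_iv_i(s)\big].$$

### 5.3 Why Lotteries and Submodularity Are Needed

**Proposition 5.3.** *Let $\Theta=\{0,1\}$, let real bidders have signal $1$, and let every $R$ have positive probability. Suppose each real bidder's value is $w_k$ when $k$ signals equal $1$. The highest revenue of a strategy-proof, weakly shill-proof auction is*
$$W=\mathbb E\Big[|R|\min_{1\le m\le|R|}\frac{w_m}{m}\Big],$$
*where the integrand is $0$ if $R$ is empty. A deterministic such auction earns at most $w_1$.*

Let the prior concentrate on $R=N$, so that the English auction earns nearly $w_n$. With $w_k=k$, lotteries lose nothing, while determinism loses a factor approaching $n$. Without submodularity, $w_n/w_1$ can be arbitrarily large. The loss is then unbounded, even for $n=2$.

## 6 Discussion

### 6.1 The Benchmark and the Single Item

No bound like Theorem 4.2(a) holds against all strategy-proof auctions. In the instance for part (b) with $\kappa=1$, an honest seller can sell to bidder 2, whenever she is real, at price $1+s_1$. The resulting revenue grows without bound as the grid is extended, while shill-proof revenue stays at most $n$.

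The same instance rules out a bound for two units and $n\ge3$. The second winner's price then includes the highest signal, and Proposition 4.3 does not use the supply constraint.

### 6.2 What Remains Open

The ticket auction is optimal in the worst case, and optimal in every instance of Sections 5.1 and 5.3. We do not claim that it is optimal in every environment. For $0<\kappa<1$, our bounds differ by a constant factor. The plans $\pi_U$ depend on the prior, and we give no efficient algorithm for finding them.

The lottery must be outside the seller's control. As in KKR, shill-proofness is a property of the prescribed equilibrium, and an auction can have other equilibria in which shills bid (Marsh, 2026). Finally, our impossibility results do not apply to formats that give up strategy-proofness, such as the Dutch auction.

## A Ticket Auctions (Section 3) Appendix

### Proof of Theorem 3.3

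At any terminal history, a ticket contributes $(f/P)\cdot P=f$ to its holder's expected payment. Under truthful play $U=T$, so revenue is $W$.

**Strategy-Proofness.** Fix $s$ and $i$, and let the other bidders be truthful. A truthful bidder becomes inactive only at a level equal to her signal. Thus $\hat s_{-i}=s_{-i}$, whatever $i$ does.

Consider the play in which $i$ enters and says "yes" whenever she can. It gives her a list of tickets with nondecreasing levels. Any strategy gives her an initial segment of this list, possibly empty. Her own disclosure affects neither the prices nor the probabilities of her tickets.

A ticket $(z,f)$ gives her expected utility
$$f\left(\frac{v_i(s)}{v_i(z;s_{-i})}-1\right).$$
This is nonnegative if $z\le s_i$ and nonpositive if $z>s_i$. Truthful play gives her exactly the tickets with $z\le s_i$, so it is optimal. Each of those tickets has price at most $v_i(s)$, which proves individual rationality and the last claim of the theorem.

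**Weak Shill-Proofness.** Fix $R$ and a joint strategy for the shills, which we may take to be pure. Condition on $T$. The entry announcements are now determined, and produce some $U\supseteq T$ such that $U\setminus T$ consists of shills. By Assumption 2.1, $s\sim F_T$.

Define a plan $\pi'$ for $T$ by simulating $\pi_U$:

- Questions for members of $T$ are put to those bidders.
- Questions for shills are answered by the fixed strategy, which depends only on $R$ and the public history.
- Only tickets for members of $T$ are issued. Tickets issued to one bidder between consecutive real questions have the same level, and are merged by adding their fees.

Each leaf of $\pi'$ corresponds to a leaf of $\pi_U$ at which the members of $T$ have the same levels and the same tickets, up to merging. Condition (1) for $\pi'$ is therefore condition (1) for $\pi_U$, restricted to $B\subseteq T$. So $\pi'$ is admissible.

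Real bidders outside $T$ pay nothing. Those in $T$ pay their fees in expectation, whatever is disclosed. Their total expected payment is thus the yield of $\pi'$, which is at most $W_T$. If the shills stay out, it equals $W_T$. Averaging over $T$ given $R$ completes the proof. ∎

## B The Price of Shill-Proofness (Section 4) Appendix

For $1\le k\le n-1$, let $y_k$ be the $(k+1)$-th highest signal, and write $y=(y_1,\dots,y_{n-1})$. Let $\tau_i^k(s_{-i})$ be the least positive signal with which $i$ would be among the $k$ top-ranked bidders, if there is one. Put
$$w_k(z)=v(z;\underbrace{z,\dots,z}_{k-1}),\qquad u(y)=v(0;y).$$

Order pairs (level, index) in the same way as bidders are ranked. The *standard clock* always questions the active bidder whose pair is lowest.

**Lemma B.1.** *Run the standard clock on $T$ with truthful answers, until $k\le|T|$ bidders are active, where $k\ge1$. These are the $k$ top-ranked bidders, and all other signals are known. Each survivor's level is $\tau_i^k(s_{-i})$, which is at least $y_k$ if $k<n$.*

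*Proof.* When $j$ is questioned, at least $k$ other bidders have pairs above hers. So the signal $\ell_j$ would not place her in the top $k$. If she says "no," her signal is $\ell_j$ and she is outside the top $k$. This identifies the survivors. It also shows that a survivor's level is raised only from values below $\tau_i^k$, so it never exceeds $\tau_i^k$.

The lowest active pair never decreases, and each departing bidder holds that pair when she leaves. So every survivor's pair is above $(s_j,j)$ for every non-survivor $j$. Her level is therefore at least $\tau_i^k$ and at least $y_k$. ∎

**Lemma B.2.** *There are thresholds $\tau_i(s_{-i})\ge\tau_i^1(s_{-i})$ with the following properties. Let $E$ be the event that some bidder meets her threshold, and let $\tau$ be that bidder's threshold. Then*
$$\mathrm{ENG}=\mathbb E[\mathbf 1_E\,v(\tau;y)]\qquad\text{and}\qquad\mathbb E[\mathbf 1_E\,w_1(\tau)]\le W.$$

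*Proof.* Take a strategy-proof orderly auction. By individual rationality and $v(0;0)=0$, bidder $i$ pays at most zero unless $s_i\ge\tau_i^1(s_{-i})$. Condition on $s_{-i}$ and on this event. By Fact 2.3, her expected payment is at most the revenue of the best posted price. That price can be written as $v(\tau_i;s_{-i})$, with $\tau_i\ge\tau_i^1$, and is accepted exactly when $s_i\ge\tau_i$. If $\tau_i^1$ does not exist, she receives no offer.

Conversely, selling to $i$ at this price when $s_i\ge\tau_i$ is orderly and strategy-proof. This proves the equality.

For the inequality, run the standard clock until one bidder $i$ remains. By Lemma B.1, $s_{-i}$ is known and her level is $\tau_i^1$. Keep questioning her. If she reaches $\tau_i$, issue the single ticket $(\tau_i,w_1(\tau_i))$. This plan is admissible, since $v(\tau_i;\ell_{B\setminus i})\ge w_1(\tau_i)$. ∎

### Proof of Theorem 4.2(a): The Harmonic Bound

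Let $\Delta_k(z)=w_{k+1}(z)-w_k(z)$. By symmetry and submodularity, $\Delta_k(z)$ is nonincreasing in $k\ge1$. Moreover, $\Delta_1(z)\le u(z)\le w_1(z)$. So, with $w_0=0$, the sequence $w_k(z)$ is concave in $k$. It follows that $w_k(z)/k$ is nonincreasing and $\Delta_k(z)\le w_k(z)/k$.

Fix $k\le n-1$. If $|T|>k$, run the standard clock until $k$ bidders remain, and give each a ticket with fee $w_k(y_k)/k$. If $|T|\le k$, then $w_k(y_k)=0$, and we issue nothing.

Suppose $B$ contains $m\ge1$ survivors. By Lemma B.1, each of their denominators in (1) is at least $w_m(y_k)$. The left side of (1) is then at most
$$\frac{m\,w_k(y_k)}{k\,w_m(y_k)}\le1.$$
So the plan is admissible, and
$$\mathbb E[w_k(y_k)]\le W.\tag{2}$$

On $E$ we have $\tau\ge y_1\ge\dots\ge y_{n-1}$. Add the rivals' signals one at a time. By submodularity, lowering the signals already present to $y_k$ can only increase the $k$-th increment. Hence
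$$v(\tau;y)=w_1(\tau)+\sum_{k=1}^{n-1}\big[v(\tau;y_1,\dots,y_k)-v(\tau;y_1,\dots,y_{k-1})\big]\le w_1(\tau)+\sum_{k=1}^{n-1}\Delta_k(y_k).$$
Taking expectations, Lemma B.2 and (2) give $\mathrm{ENG}\le(1+H_{n-1})W$. For private values and for the maximum signal, every $\Delta_k$ vanishes, so $\mathrm{ENG}\le W$. ∎

### Proof of Theorem 4.2(a): The Bound in Terms of $\kappa$

Submodularity gives $v(\tau;y)\le w_1(\tau)+u(y)$. By Lemma B.2, it suffices to show
$$\mathbb E[u(y)]\le2(1+\kappa J)W,\qquad\text{where }J=\lceil\log_2n\rceil.\tag{3}$$
The function $u$ is symmetric, nondecreasing and submodular, with $u(0)=0$.

**The Plan.** Let $K$ be the largest power of two that is at most $n-1$. Call the $J$ numbers $K,K/2,\dots,1$ *checkpoints*. Define vectors in $\Theta^{n-1}$ as follows. Start with $q^{2K}=0$. Obtain $q^k$ from $q^{2k}$ by raising the first $k$ coordinates, which are all equal, to $y_k$. Put
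$$q=q^1,\qquad d_k=\frac{u(q^k)-u(q^{2k})}{k}.$$

Run the standard clock. When $k<|T|$ bidders remain and $k$ is a checkpoint, give each a ticket with fee $d_k$. This fee depends only on signals already revealed. At checkpoints $k\ge|T|$ we have $d_k=0$. The fees therefore telescope to $u(q)$.

Identify bidders with their ranks. By Lemma B.1, the final level of rank $r\le K$ is at least $q_r$.

**The Fees Are Large.** The vector $q$ has one coordinate set to $y_1$, and $k/2$ coordinates set to $y_k$ for each checkpoint $k\ge2$. The entries $y_j$ with $k\le j<2k$ number at most $k$, and each is at most $y_k$.

Split each such block of entries as evenly as possible. This divides $y$ into two parts, each dominated by a permutation of $q$. Since $u$ is subadditive,
$$u(y)\le2u(q).\tag{4}$$

**Each Group's Fees Are Bounded.** Let $B\subseteq\{1,\dots,K\}$ and $m=|B\cap\{1,\dots,k\}|$. The gain from raising some of the first $k$ coordinates of $q^{2k}$ to $y_k$ is concave in the number raised. So raising those in $B$ gains at least $md_k$. By submodularity, this gain can only increase when the coordinates outside $B$ are set to zero. Thus
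$$md_k\le u(q_B^k)-u(q_B^{2k}).\tag{5}$$

Summing over checkpoints shows that the total fees of $B$ are at most $u(q_B)$. Taking $B=\{1\}$ in (5) also gives
$$d_k\le u(y_k)\le\kappa\,w_1(y_k).\tag{6}$$

**Admissibility after Scaling.** Consider (1) for a group $B$. Removing members without tickets only increases its left side, so assume $B\subseteq\{1,\dots,K\}$. Let $b$ be its top-ranked member.

Bidder $b$'s ticket from checkpoint $k$ has denominator at least $w_1(y_k)$. By (6), her tickets contribute at most $\kappa J$ in total.

For any other $i\in B$, every denominator is at least
$$u(\ell_{B\setminus i})\ge u(q_{B\setminus i})\ge u(q_{B\setminus b}),$$
where the last step uses symmetry and $q_b\ge q_i$. The total fees of $B\setminus b$ are at most $u(q_{B\setminus b})$. These bidders therefore contribute at most $1$.

Dividing all fees by $1+\kappa J$ thus makes the plan admissible. So $\mathbb E[u(q)]\le(1+\kappa J)W$, and (4) gives (3). ∎

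### Proof of Proposition 4.3

The event $R=\{i\}$ has positive probability. By independence, the distribution of $s_i$ given this event is its distribution given $i\in R$. So (IM) gives, for every $b_{-i}$,
$$\mathbb E[\mathbf 1\{i\in R\}\,t_i(s_i,b_{-i})]\le\mathbb E[\mathbf 1\{i\in R\}\,t_i(s_i,0)].$$
When her rivals' signals are zero, $i$ is a single buyer with value $s_i$. By Fact 2.3, the right side is at most $\mu_i$.

Since $s_{-i}$ is independent of $(\mathbf 1\{i\in R\},s_i)$, we may average the left side over $b_{-i}$ distributed as $s_{-i}$. This gives $\mathbb E[\mathbf 1\{i\in R\}\,t_i(s)]\le\mu_i$. Sum over $i$. ∎

### Proof of Theorem 4.2(b)

Let $\delta=1/L$ for an integer $L\ge2$. Each bidder is independently real with probability $1-\delta$. A real bidder's signal is $1/X_i$, rounded down to the grid $\{1,1+\delta,\dots,L\}$, where the $X_i$ are independent and uniform on $(0,1)$.

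For each grid point $z$, we have $\Pr[s_i\ge z]=(1-\delta)/z$. So $\mu_i<1$, and Proposition 4.3 bounds the revenue of every strategy-proof, weakly shill-proof auction by $n$.

Selling to the top-ranked bidder at threshold $\tau_i^1\ge y_1$ shows that
$$\mathrm{ENG}\ge\mathbb E\Big[y_1+\kappa\sum_{k=1}^{n-1}y_k\Big].$$
As $L\to\infty$, $y_k$ converges in distribution to $1/X_{(k+1)}$. Here $X_{(k+1)}$ is the $(k+1)$-th smallest uniform variable, with distribution $\mathrm{Beta}(k+1,n-k)$. Its reciprocal has mean $n/k$. By Fatou's lemma,
$$\liminf_{L\to\infty}\mathrm{ENG}\ge n(1+\kappa H_{n-1}).\qquad∎$$

## C Specific Environments (Section 5) Appendix

### Proof of Theorem 5.1

Let $A$ be the set of bidders reporting at least $r_i$. For $i\in A$ we have $P_i\ge\sum_{j\in A}r_j$, so the winning probabilities sum to at most one.

If the others are truthful, joining $A$ gives $i$ utility $(r_i/P_i)(s_i-r_i)$. Hence the raffle is strategy-proof. A real bidder's expected payment is $r_i\mathbf 1\{s_i\ge r_i\}$, whatever the others report. Hence it is strongly shill-proof and earns $\sum_i\mu_i$. This is optimal by Proposition 4.3.

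Finally, consider the plan that questions each entrant up to $r_i$ and issues the ticket $(r_i,r_i)$ if she gets there. It is admissible, by the first inequality applied to the ticket holders in $B$. So $W\ge\sum_i\mu_i$. Equality follows from Theorem 3.3 and Proposition 4.3. ∎

### Proof of Theorem 5.2

Let $m=|T|$. All expectations are under $F_T$. Define:

- $S_k$, the expected sum of the $k$ highest signals;
- $L_k$, the expected sum of $\tau_i^k$ over the $k$ top-ranked bidders;
- $G_j$, the expectation of $g(s_i\mid s_{-i})$ for the bidder $i$ of rank $j$.

**Information Rents.** For any threshold $\tau=\tau(s_{-i})>0$,
$$\mathbb E[(s_i-\tau)^+\mid s_{-i}]=\sum_{z\ge\tau}(z^+-z)\Pr[s_i>z\mid s_{-i}]=\mathbb E[g(s_i\mid s_{-i})\mathbf 1\{s_i\ge\tau\}\mid s_{-i}].$$
Taking $\tau=\tau_i^k$ and summing over bidders gives
$$S_k=L_k+G_1+\dots+G_k.\tag{7}$$

Affiliation makes $g$ nondecreasing in each rival's signal. By symmetry, all bidders have the same function $g$. Suppressing the remaining signals, $s_i\ge s_j$ therefore implies
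$$g(s_i\mid s_j)\le g(s_j\mid s_j)\le g(s_j\mid s_i).$$
So $G_1\le\dots\le G_m$.

**Comparing $L_k$ with the Surplus.** For $k<m$, Lemma B.1 and (7) give
$$L_k\ge k\,\mathbb E[y_k]=k(S_{k+1}-S_k)=k(L_{k+1}-L_k+G_{k+1}).$$
Rearranging and iterating,
$$\frac{L_k}{k}\ge\frac{L_m}{m}+\sum_{j=k+1}^m\frac{G_j}{j}.\tag{8}$$

For $k=1$, this gives $G_1\le G_2\le2L_1$, and hence $S_1\le3L_1$. For $k=\lfloor m/2\rfloor$, it gives, together with the monotonicity of $G_j$,
$$L_k\ge\frac km\Big(L_m+\frac{m-k}{m}\sum_{j=1}^mG_j\Big)\ge\frac{k(m-k)}{m^2}S_m\ge\frac29S_m.$$

**Two Plans.** Run the standard clock to one survivor and issue the ticket $(\ell_i,\ell_i)$. This is admissible and yields $L_1$.

Alternatively, run it to $k=\lfloor m/2\rfloor$ survivors and issue each the ticket $(\ell_i,\kappa\ell_i)$. This is admissible, because $v(\ell_i;\ell_{B\setminus i})\ge\kappa\sum_{j\in B}\ell_j$. It yields $\kappa L_k$. Therefore
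$$\mathbb E\big[\max_iv_i(s)\big]\le S_1+\kappa S_m\le3W_T+\tfrac92W_T=\tfrac{15}{2}W_T.\qquad∎$$

### Proof of Proposition 5.3

Write $\mathbf 1_B$ for the profile with signal 1 exactly on $B$. For nonempty $B\subseteq R$, apply (IM) with real set $B$, and then individual rationality:
$$\sum_{i\in B}t_i(\mathbf 1_R)\le\sum_{i\in B}t_i(\mathbf 1_B)\le w_{|B|}.\tag{9}$$
Averaging over all subsets $B$ of size $m$ bounds the total payment at $R$ by $|R|w_m/m$.

Conversely, give every entrant a ticket with fee $\min_{m\le|U|}w_m/m$. This satisfies (1) and attains the bound. By Theorem 3.3, the bound therefore equals $W$.

In a deterministic auction, only the winner can pay a positive amount. Applying (9) to her alone bounds that payment by $w_1$. ∎
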